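\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Sums of powers, uniformly in the dimension]{Andr\'e--Oort for sums of powers in $\C^n$, uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_1,\ldots,x_n$ be pairwise distinct singular moduli with discriminants $\Delta_1,\ldots,\Delta_n$. Suppose that $a_1x_1^m+\ldots+a_nx_n^m=b$, where $m\geq 1$, the $a_i$ are non-zero, and the $a_i$ and $b$ lie in a number field of degree $d$. We prove that $\max_i|\Delta_i|\leq c(\epsilon)k^{547}d^{2+\epsilon}$, where $k$ is the largest number of the $x_i$ which share a discriminant and $c(\epsilon)$ is effective. This bound depends on neither $m$ nor $n$, and the exponent $2$ is optimal. We also prove that $\max_i|\Delta_i|\leq c(\epsilon)(n^2d)^{2+\epsilon}$ once $m$ is large in terms of $n$ and $\epsilon$. Up to the $\epsilon$, this second bound is optimal simultaneously in $n$ and $d\geq 2$.
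\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $j$-invariants of elliptic curves with complex multiplication are known as singular moduli. Each has a discriminant, namely that of the endomorphism ring of the curve, and a bound on the discriminant confines a singular modulus to a finite computable set. The tuples of singular moduli are the special points of $\C^n$. Their distribution on subvarieties is governed by the Andr\'e--Oort conjecture, which for $\C^n$ is a theorem of Pila \cite{Pila}. This paper concerns the hypersurfaces defined by sums of powers.

Let $L\subset\C$ be a number field. By a \textbf{relation} over $L$ we mean an equation
\begin{equation}\label{eq:rel}
a_1x_1^m+\ldots+a_nx_n^m=b,
\end{equation}
where $m,n\in\Z_{>0}$, the $x_i$ are pairwise distinct singular moduli, $a_i\in L\setminus\{0\}$, and $b\in L$. We call $m$ the \textbf{exponent} and $n$ the \textbf{length} of the relation, and we always write $\Delta_i$ for the discriminant of $x_i$.

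Pila's work gives an ineffective bound for the $|\Delta_i|$ in terms of $m$, $n$ and $[L:\Q]$; see \cite[Theorem~1.1]{F24}. Fowler \cite[Theorem~1.2]{F24} obtained an effective bound $c(m,n)$ for $L=\Q$, provided that at most one of the distinct discriminants belongs to the exceptional field of the Siegel--Tatuzawa theorem. He later removed both restrictions.

\begin{thm}[{Fowler \cite[Theorem~1.2]{F26}}]\label{thm:fowler}
Every relation of exponent $m$ and length $n$ over a field of degree at most $d$ satisfies
\[ \max_i|\Delta_i|^{1/2}\leq\exp\left(10^{33}10^{13n}(d!)^{12}m^4\right).\]
\end{thm}

\subsection{Main results}

No bound can depend on $m$ and $d$ alone, because the sum of $x^m$ over all singular moduli $x$ of one discriminant is rational. Our first result shows that the repetition of discriminants is the only reason for the length to matter. Define the \textbf{multiplicity} of \eqref{eq:rel} to be
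\[ \max_{\Delta}\#\{i:\Delta_i=\Delta\}.\]

\begin{thm}\label{thm:main}
For every $\epsilon>0$, there exists an effective constant $c(\epsilon)$ such that every relation of multiplicity at most $k$ over a field of degree at most $d$ satisfies
\[ \max_i|\Delta_i|\leq c(\epsilon)\,k^{547}d^{2+\epsilon},\]
whatever its exponent and its length.
\end{thm}

Any number of imaginary quadratic fields may occur here, each with any number of conductors. For example, choose one singular modulus of each discriminant $\Delta$ with $|\Delta|>c(\epsilon)d^{2+\epsilon}$. Then, for every $m\geq1$, the $m$th powers of these infinitely many numbers, together with $1$, are linearly independent over every number field of degree at most $d$. We have not tried to reduce the number $547$.

Fowler \cite[\S3.1]{F24} raised the question of how the best bound behaves as $m\to\infty$, for given length and degree. It stays bounded by Theorem~\ref{thm:main}. The next two results determine its size, which is $(n^2d)^{2+o(1)}$ for $d\geq2$.

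\begin{thm}\label{thm:large}
For every $\epsilon>0$, there exists an effective constant $c(\epsilon)$ for which the following holds. For every $n$, there is an integer $m_0(n,\epsilon)$ such that, for every $d$, every relation of exponent $m\geq m_0(n,\epsilon)$ and length at most $n$ over a field of degree at most $d$ satisfies
\[ \max_i|\Delta_i|\leq c(\epsilon)\,(n^2d)^{2+\epsilon}.\]
\end{thm}

\begin{thm}\label{thm:lower}
For all $m,n\geq1$ and $d\geq2$, there is a relation of exponent $m$ and length at most $n$ over a field of degree at most $d$ with
\[ \max_i|\Delta_i|>(n^2d)^2/256.\]
\end{thm}

In particular, the exponent of $d$ in Theorem~\ref{thm:main} cannot be taken below $2$. These results suggest that the bound $c(\epsilon)(k^2d)^{2+\epsilon}$ holds for all relations. We do not prove this. For the exponents $m<m_0(n,\epsilon)$, our best bound in terms of the length is $c(\epsilon)(n^3d)^{2+\epsilon}$; see \eqref{eq:cube}. Also, our proof does not compute $m_0(n,\epsilon)$; see Remark~\ref{rmk:skolem}.

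The effectivity of the constants $c(\epsilon)$ rests on the recent exclusion of Landau--Siegel zeros by OpenAI \cite{OpenAI}, which we use in the form given by Granville \cite{Granville}. It enters only through Proposition~\ref{prop:class}. With Siegel's theorem \cite{Siegel} in its place, all our theorems hold with ineffective constants.

\subsection{Related results}

Bilu and K\"uhne \cite{BK}, for $m=1$, and Binyamini \cite{Binyamini}, for all $m$, gave effective bounds which depend on the height of the coefficients. Fowler \cite[Theorem~3.1]{F26} gave such a bound which is uniform in $m$. Together with \cite{OpenAI}, the main theorem of \cite{Binyamini} also yields an effective bound in terms of $m,n,d$. Over $\Q$, bounds independent of both $m$ and the height are given in \cite{Riffaut, LR} for $n=2$, and in \cite[Theorem~1.3]{F24} when each imaginary quadratic field contributes only one discriminant. The bounds for general $n$ in all these works grow with $n$.

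Section~\ref{sec:short} refines two known ideas. One is to pass to a conjugate at which a single singular modulus dominates, using ring class fields to compare discriminants, as in \cite{BK}. The other, from \cite[Proposition~2.1]{F26}, is to bound the height of the coefficients by Cramer's rule.

The main work for Theorem~\ref{thm:main} is to extract a short relation from an arbitrarily long one, while losing only $d^{\epsilon}$. One would like to remove unwanted terms by applying $\sigma-1$ with $\sigma$ in an inertia group, but such $\sigma$ need not fix the coefficients. We set aside a small set of primes, outside which the coefficient field interferes little, and then find a sparse element of a group ring which removes the unwanted terms by counting dimensions. For Theorem~\ref{thm:large}, we regard $x^m$ as a function of $m$. An average of Archimedean absolute values then becomes a single non-Archimedean one, and this saves a factor of $n$.

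\subsection{Structure of this paper}
Section~\ref{sec:prelim} contains background material. In Section~\ref{sec:short}, we bound the degree of a singular modulus in a relation in terms of the length. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:large} and~\ref{thm:lower} in Section~\ref{sec:large}.

\section{Preliminaries}\label{sec:prelim}

In the proofs, $X$ denotes the largest value of $|\Delta|^{1/2}$ among the discriminants under consideration, and $\eta$ is the reciprocal of an arbitrary large integer. We write $\alpha\lesssim\beta$ if
\[ \alpha\leq c(\eta)X^{C\eta}\beta,\]
where $C$ is absolute and $c(\eta)$ is effective and depends only on $\eta$. The number of prime divisors of $r$ is written $\omega(r)$. If $1\leq r\leq X^2$, then $r$ has $\lesssim1$ divisors, and in particular $2^{\omega(r)}\lesssim1$.

\begin{lem}\label{lem:smooth}
Let $P$ be a set of at most $1+\eta^{-2}\log_2X$ primes. The number of positive integers up to $X^2$ with all their prime factors in $P$ is $\lesssim1$.
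\end{lem}

\begin{proof}
By Rankin's trick, the number is at most $X^{2\eta}\prod_{p\in P}(1-p^{-\eta})^{-1}$. The logarithm of the product is $O_\eta(|P|^{1-\eta})$, which is at most $\eta\log X+O_\eta(1)$.
\end{proof}

\subsection{Properties of singular moduli}

The following facts may be found in \cite[\S\S2, 3, 7, 9, 11, 13]{Cox}. Write a discriminant as $\Delta=f^2D$, where $D$ is the discriminant of $K=\Q(\sqrt\Delta)$. We say that a singular modulus of discriminant $\Delta$ has \textbf{type} $(K,f)$. These singular moduli are algebraic integers. They form one Galois orbit over $\Q$, and also over $K$, whose size is the class number $h(\Delta)$. Each generates over $K$ the ring class field $K[f]$. This field is Galois over $\Q$, and $K[f]/K$ is unramified outside $f$. The group $\Gal(K[f]/K)$ is the class group $\cl(\Delta)$, and conjugation by any automorphism which is non-trivial on $K$ inverts it. Genus theory gives $|\cl(\Delta)[2]|\leq2^{\omega(\Delta)}$.

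The singular moduli of discriminant $\Delta$ correspond to the primitive reduced forms $(a,b,c)$ of discriminant $\Delta$. These have $|b|\leq a\leq|\Delta|^{1/2}$. By \cite[Lemma~1]{BMZ}, the singular modulus $x$ attached to $(a,b,c)$ satisfies
\begin{equation}\label{eq:bmz}
\left|\,|x|-\exp(\pi|\Delta|^{1/2}/a)\right|\leq2079.
\end{equation}
Exactly one form has $a=1$, and its singular modulus is called \textbf{dominant}. Thus, writing $\log^+t=\log\max\{1,t\}$,
\begin{equation}\label{eq:size}
\begin{aligned}
\log^+|x|&\leq\pi|\Delta|^{1/2}+8&&\text{always,}\\
\log^+|x|&\leq\tfrac{\pi}{2}|\Delta|^{1/2}+8&&\text{if $x$ is not dominant,}\\
\log|x|&\geq\pi|\Delta|^{1/2}-1&&\text{if $x$ is dominant and $|\Delta|\geq9$.}
\end{aligned}
\end{equation}

\subsection{Ring class fields}

By class field theory, $K[f]\cap K[f']=K[\gcd(f,f')]$. The class number formula \cite[Theorem~7.24]{Cox} gives
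\begin{equation}\label{eq:degree}
\tfrac13\,2^{-\omega(r)}r\leq[K[fr]:K[f]]\leq2^{\omega(r)}r\leq r^2.
\end{equation}
If $M>1$ is coprime to $u$, then the Artin map gives an isomorphism
\begin{equation}\label{eq:local}
\Gal(K[Mu]/K[M])\cong\prod_{p^e\|u}(\mathcal O_K/p^e)^\times/(\Z/p^e)^\times,
\end{equation}
compatible with replacing $u$ by a divisor. The factor at $p$ is generated by the inertia groups of $K[Mu]/K$ at the primes above $p$. For odd $p$, its Sylow $2$-subgroup is cyclic.

\subsection{Effective bounds for the class number}

Write $\hgt(x)$ for the absolute logarithmic height. For an algebraic integer $x$, it is the mean of $\log^+|x'|$ over the conjugates $x'$ of $x$.

\begin{prop}\label{prop:class}
Let $x$ be a singular modulus of discriminant $\Delta$, where $|\Delta|\leq X^2$. Then
\[ |\Delta|^{1/2}\lesssim h(\Delta)\lesssim|\Delta|^{1/2}\quad\text{and}\quad\hgt(x)\lesssim1.\]
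\end{prop}

\begin{proof}
There is an effective absolute $c>0$ such that $L(1,(D/\cdot))\geq c/\log|D|$ for all fundamental discriminants $D<0$; see \cite{OpenAI} and \cite[Corollary~3]{Granville}. Dirichlet's formula and \eqref{eq:degree} give the lower bound for $h(\Delta)$.

The rest is standard. For given $a$, the congruence $b^2\equiv\Delta\bmod4a$ has $O(2^{\omega(a)}\gcd(a,\Delta))$ solutions with $|b|\leq a$. Hence the sum $\Sigma$ of $1/a$ over the reduced forms satisfies
\[ \Sigma\lesssim\sum_{g\mid\Delta}\ \sum_{a\leq X,\ g\mid a}\frac ga\lesssim1.\]
Finally, $h(\Delta)\leq|\Delta|^{1/2}\Sigma$, and $\hgt(x)\leq8+\pi|\Delta|^{1/2}\Sigma/h(\Delta)$ by \eqref{eq:bmz}.
\end{proof}

\begin{lem}\label{lem:gap}
Let $x,x'$ be singular moduli of discriminants $\Delta,\Delta'$ with $|\Delta'|<|\Delta|=X^2$, and let $t=[\Q(x,x'):\Q(x)]$. If $t\leq X^{1/2}$ and $X$ exceeds an effective absolute constant, then
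\[ X-|\Delta'|^{1/2}\gtrsim X/t.\]
\end{lem}

\begin{proof}
We may assume that $|\Delta'|^{1/2}\geq X/2$. Let $(K,f)$ and $(K',f')$ be the types of $x$ and $x'$.

Suppose that $K\neq K'$, and put $E=KK'$. We use a well-known argument (cf.\ \cite{Kuhne}). An automorphism which is trivial on $K$ but not on $K'$ acts on $\Gal((EK[f]\cap EK'[f'])/E)$ both trivially and by inversion. This group therefore has exponent at most $2$, and so order at most $2^{\omega(\Delta')}$. Hence $t\geq h(\Delta')/2^{\omega(\Delta')+1}$. For large $X$, this contradicts $t\leq X^{1/2}$ by Proposition~\ref{prop:class}.

So $K=K'$. Let $g=\gcd(f,f')$. Then $t\geq[K[f']:K[g]]\gtrsim f'/g$. Since $f-f'\geq g$, we get $X-|\Delta'|^{1/2}\geq|\Delta'|^{1/2}g/f'\gtrsim X/t$.
\end{proof}

\section{Relations of given length}\label{sec:short}

We first give the Cramer's rule argument in a form which also applies to fields of functions. Let $F$ be a field with an absolute value $|\cdot|$, and let a finite group $G$ act on $F$ by automorphisms. For $\xi\in F$, put
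\[ \mu(\xi)=\frac1{|G|}\sum_{g\in G}\log^+|g\xi|.\]

\begin{lem}\label{lem:cramer}
Let $H$ be a subgroup of $G$, let $S\subset G$, let $\xi_1,\ldots,\xi_n\in F$, and let $\gamma>0$. Suppose that:
\begin{enumerate}
\item $\sum_{g\in G}\log|g\delta|\geq0$ for every non-zero $\delta$ in the subring generated by the $g\xi_i$;
\item $\xi_1$ lies in the $F^H$-span of $1,\xi_2,\ldots,\xi_n$;
\item $|g\xi_1|\geq ne^\gamma\max\{1,|g\xi_2|,\ldots,|g\xi_n|\}$ for all $g\in S$.
\end{enumerate}
Then
\[ \frac{|SH|}{|G|}\,\gamma\leq n\log n+n\sum_{i=1}^n\mu(\xi_i).\]
\end{lem}

\begin{proof}
After discarding some of $\xi_2,\ldots,\xi_n$, we may assume that $1,\xi_2,\ldots,\xi_n$ are linearly independent over $F^H$. Write $\xi_1=c_1+\sum_{i\geq2}c_i\xi_i$ with $c_i\in F^H$. By Galois theory, there are $\sigma_1,\ldots,\sigma_n\in H$ such that the matrix with rows $(1,\sigma_j\xi_2,\ldots,\sigma_j\xi_n)$ has determinant $\delta_0\neq0$. Then $c_i=\delta_i/\delta_0$, where $\delta_i$ is the determinant obtained on replacing the $i$th column by $(\sigma_j\xi_1)_j$. For $0\leq i\leq n$ and $g\in G$,
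\[ \log|g\delta_i|\leq\log n!+\sum_{j=1}^n\sum_{l=1}^n\log^+|g\sigma_j\xi_l|.\]
By (1), the function
\[ \phi(g)=\log\max\{1,|gc_1|,\ldots,|gc_n|\}=\log\max_{0\leq i\leq n}|g\delta_i|-\log|g\delta_0|\]
therefore has mean at most $n\log n+n\sum_i\mu(\xi_i)$ on $G$. On the other hand, $\phi$ is non-negative and constant on each coset $gH$, and $\phi\geq\gamma$ on $S$ by (3).
\end{proof}

\begin{prop}\label{prop:short}
For every $\epsilon>0$, there is an effective constant $c(\epsilon)$ such that every relation \eqref{eq:rel} over a number field $L$ in which $|\Delta_1|$ is maximal satisfies
\[ [L(x_1):L]\leq c(\epsilon)\,n^3|\Delta_1|^\epsilon.\]
\end{prop}

\begin{proof}
Put $X=|\Delta_1|^{1/2}$ and $N=[L(x_1):L]$. We must show that $N\lesssim n^3$. Since $N\leq h(\Delta_1)\lesssim X$, we may assume that $X$ is large in terms of $\eta$ and that $2n\leq X^{1/2}$.

Let $F_0\subset\C$ be a finite Galois extension of $\Q$ containing $L$ and the $x_i$. Put $G=\Gal(F_0/\Q)$ and $H=\Gal(F_0/L)$. Let $U\leq G$ be the stabiliser of $x_1$, and choose $g_0\in G$ such that $g_0x_1$ is dominant. Put
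\[ t_i=|Ux_i|=[\Q(x_1,x_i):\Q(x_1)].\]
The proportion of $g\in g_0U$ for which $gx_i$ is dominant is at most $1/t_i$. Let $S$ be the set of $g\in g_0U$ such that $gx_i$ is non-dominant for every $i$ with $t_i\geq2n$. Then $|S|\geq|U|/2$. The set $S$ meets at least $|S|/|U\cap H|$ left cosets of $H$, while $N=[H:U\cap H]$ and $|G|=|U|h(\Delta_1)$. Hence
\begin{equation}\label{eq:share}
\frac{|SH|}{|G|}\geq\frac{N}{2h(\Delta_1)}\gtrsim\frac NX.
\end{equation}

Let $g\in S$ and $i\geq2$. If $gx_i$ is dominant, then $t_i<2n$, and $\Delta_i\neq\Delta_1$ because $x_i\neq x_1$. So Lemma~\ref{lem:gap} applies to $x_1,x_i$ in that case. Whether or not $gx_i$ is dominant, \eqref{eq:size} now gives
\[ \log|gx_1|-\log^+|gx_i|\geq\gamma_0\quad\text{and}\quad\log|gx_1|\geq\gamma_0,\]
for some $\gamma_0\gtrsim X/n$ independent of $g$ and $i$. As $X$ is large and $n\leq X^{1/2}$, we have $\gamma_0\geq2\log n$.

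Apply Lemma~\ref{lem:cramer} to $F_0$ with the usual absolute value, $\xi_i=x_i^m$ and $\gamma=m\gamma_0/2$. Condition (1) holds because the $x_i$ are algebraic integers, and $\mu(\xi_i)=m\hgt(x_i)\lesssim m$. We obtain
\[ \frac NX\cdot\frac{mX}{n}\lesssim mn^2,\]
as required.
\end{proof}

If $[L:\Q]\leq d$, then $[L(x_1):L]\geq h(\Delta_1)/d\gtrsim X/d$. Thus $X\lesssim n^3d$, and so every relation of length $n$ over $L$ satisfies
\begin{equation}\label{eq:cube}
\max_i|\Delta_i|\leq c(\epsilon)(n^3d)^{2+\epsilon}.
\end{equation}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix a relation \eqref{eq:rel} of multiplicity at most $k$ over a field $L$ of degree at most $d$. Assume that $X=|\Delta_1|^{1/2}$ is maximal. We shall prove that
\begin{equation}\label{eq:goal}
X\lesssim k^{273}d.
\end{equation}
This gives the theorem once $\eta$ is small in terms of $\epsilon$. We may assume that $d\leq X$.

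\subsection{Characters}

Let $M_0$ be an even common multiple of the conductors of the $x_i$. Let $E$ be the compositum of the fields $K_i=\Q(\sqrt{\Delta_i})$, and let $\Omega$ be the compositum of the $K_i[M_0]$. The group $A=\Gal(\Omega/E)$ is abelian. The elementary abelian $2$-group $Q=\Gal(E/\Q)$ acts on $A$ by conjugation, and hence on its character group $\widehat A$. We identify $H=\Gal(\Omega L/EL)$ with a subgroup of $A$. Let $Y\leq\widehat A$ be the group of characters which are trivial on $H$, so that $|Y|\leq d$.

For $K\in\{K_1,\ldots,K_n\}$ and $f\mid M_0$, let $Z(K,f)\leq\widehat A$ be the group of characters which factor through $\Gal(EK[f]/E)$. An element of $Q$ fixes these characters if it is trivial on $K$, and inverts them otherwise. If $x$ has type $(K,f)$, then
\begin{equation}\label{eq:orbit}
[EL(x):EL]=|Hx|=[Z(K,f):Z(K,f)\cap Y].
\end{equation}
The image of $A$ in $\Gal(K[f]/K)$ contains all squares. So Proposition~\ref{prop:class} and genus theory give
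\begin{equation}\label{eq:top}
|Hx|\gtrsim X/d\quad\text{for every $x$ of discriminant $\Delta_1$.}
\end{equation}

The group ring $\Q[H]$ acts $EL$-linearly on $\Omega L$, and we extend characters to it by linearity. For a subgroup $Z\leq\widehat A$, let $H_Z$ be the subgroup of $H$ on which all characters in $Z$ are trivial. Let $\pi_Z\in\Q[H]$ be the average of the elements of $H_Z$.

\begin{lem}\label{lem:kill}
Let $x'$ have type $(K',f')$, let $Z\leq\widehat A$, and let $\beta\in\Q[H]$. If $\chi(\beta)=0$ for all $\chi\in Z\cap Z(K',f')Y$, then $\beta\pi_Z(x'^m)=0$.
\end{lem}

\begin{proof}
Put $Z'=Z(K',f')$. Since $\pi_{Z'}$ fixes $x'^m$, it is enough to show that every character of $H$ vanishes on $\beta\pi_Z\pi_{Z'}$. A character which does not vanish on $\pi_Z\pi_{Z'}$ is trivial on $H_Z$ and on $H_{Z'}$. It is therefore the restriction of some $\chi\in Z$, and also of some element of $Z'$. Then $\chi\in Z\cap Z'Y$, and so $\chi(\beta)=0$.
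\end{proof}

\subsection{Controlling the fields}

\begin{claim}\label{cl:fields}
Either \eqref{eq:goal} holds, or there is a relation $\cR$ over $EL$ with the following properties:
\begin{enumerate}
\item it has exponent $m$, right hand side $0$, and multiplicity at most $2k$;
\item its discriminants are among the $\Delta_i$ and include $\Delta_1$;
\item its imaginary quadratic fields lie in a set $\cK\subset\{K_1,\ldots,K_n\}$ with $|\cK|\lesssim1$.
\end{enumerate}
\end{claim}

\begin{proof}
For $Q'\leq Q$, let $Y(Q')$ be the group of elements of $Y$ fixed by $Q'$. Consider the subgroups $Q'\leq\Gal(E/K_1)$ with $[Q:Q']\leq2|Y(Q')|$. The group $\Gal(E/K_1)$ is one of them. Let $Q_0$ be a minimal one, and let $\cK$ be the set of those $K_i$ on which $Q_0$ is trivial. Note that $K_1\in\cK$.

The squarefree integers $a$ with $\sqrt a\in E^{Q_0}$ form a subspace of $\Q^\times/\Q^{\times2}$ of dimension $\log_2[Q:Q_0]\leq1+\log_2X$. Hence there is a set of at most $1+\log_2X$ primes such that each such $a$ is determined by its sign and its prime factors in this set. The fields in $\cK$ have $-X^2\leq a<0$, so $|\cK|\lesssim1$ by Lemma~\ref{lem:smooth}.

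Let $Z$ be the group of all characters of $A$ fixed by $Q_0$. If $K_i\in\cK$, then $\pi_Z$ fixes $x_i^m$. Suppose instead that $x_i$ has type $(K',f')$ with $K'\notin\cK$. Let $\chi\in Z$ be of the form $\chi'\psi$ with $\chi'\in Z(K',f')$ and $\psi\in Y$. Then $\psi$ is fixed by $Q_1=Q_0\cap\Gal(E/K')$, which has index $2$ in $Q_0$. The minimality of $Q_0$ forces $Y(Q_1)=Y(Q_0)$, since otherwise $[Q:Q_1]\leq4|Y(Q_0)|\leq2|Y(Q_1)|$. So $\psi$, and hence $\chi'$, is fixed by $Q_0$. But some element of $Q_0$ inverts $\chi'$. Thus $\chi'^2=1$, and $\chi(\sigma^2)=1$ for all $\sigma\in H$. By Lemma~\ref{lem:kill}, the element $(\sigma^2-1)\pi_Z$ annihilates $x_i^m$. Applying it to \eqref{eq:rel} gives
\[ \sum_{i:\,K_i\in\cK}a_i\left(\sigma^2(x_i)^m-x_i^m\right)=0\quad\text{for all }\sigma\in H.\]

By \eqref{eq:top} and genus theory, $\sigma^2(x_1)$ takes $\gtrsim X/d$ values. If it takes at most $k$ values, then \eqref{eq:goal} holds. Otherwise we can choose $\sigma$ with $\sigma^2(x_1)\notin\{x_1,\ldots,x_n\}$, and collecting terms gives $\cR$.
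\end{proof}

We assume from now on that $\cR$ exists, and we show that it is short.

\subsection{Setting aside some primes}

For a prime $p$, let $I_p\leq A$ be generated by the inertia groups of $\Omega/E$ at the primes above $p$. This group is stable under $Q$. For a finite set $P$ of primes, let $I^P$ be generated by the $I_p$ with $p\notin P$, and let $Y_P$ be the group of restrictions to $I^P$ of the elements of $Y$.

Fix a finite set $P$ containing $2$ for which $2^{\eta^2|P|}|Y_P|$ is least, and put $I=I^P$. Comparison with the set $\{2\}$ shows that $|P|\leq1+\eta^{-2}\log_2X$, so Lemma~\ref{lem:smooth} applies to $P$. Write $u(f)$ for the largest divisor of $f$ with no prime factor in $P$, and put $M=M_0/u(M_0)$. Note that $M$ is even.

Call $\psi\in Y$ \textbf{admissible} if $\psi\in Z(K,f)Z(K',f')$ for some $K,K'\in\cK$ and some $f,f'\mid M_0$ with $u(f),u(f')\leq X$. Let $\Psi$ be the set of restrictions to $I$ of the admissible characters. To count these, we borrow from coding theory the device of disjoint information sets.

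\begin{claim}\label{cl:psi}
We have that $|\Psi|\lesssim1$.
\end{claim}

\begin{proof}
Let $T=1/\eta$ and $P_0=P$. For $j=1,\ldots,T$, choose a set $S_j$ of at most $\log_2d$ primes outside $P_{j-1}$ such that the elements of $Y_{P_{j-1}}$ are determined by their restrictions to $\prod_{p\in S_j}I_p$, and put $P_j=P_{j-1}\cup S_j$. This is possible because, as long as the restriction map has a non-trivial kernel, adding a suitable prime at least halves that kernel.

Let $\psi=\chi\chi'$ be admissible, with $\chi\in Z(K,f)$ and $\chi'\in Z(K',f')$ as in the definition. The $S_j$ are disjoint from each other and from $P$. So there is a $j$ for which the parts $s,s'$ of $f,f'$ supported on $S_j$ satisfy $ss'\leq X^{2\eta}$. Let $M'$ be the part of $M_0$ prime to $S_j$. Then $\chi\in Z(K,sM')$, and $\prod_{p\in S_j}I_p$ fixes $K[M']$. By \eqref{eq:degree}, once $j,K,s$ are given, there are at most $s^2$ possibilities for the restriction of $\chi$ to this group. The same applies to $\chi'$.

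These two restrictions determine $\psi$ on $I^{P_{j-1}}$, and hence on $I^{P_T}$. So the image of $\Psi$ in $Y_{P_T}$ has at most $T|\cK|^2X^{12\eta}\lesssim1$ elements. By the choice of $P$, the fibres of the surjection $Y_P\to Y_{P_T}$ have size
\[ |Y_P|/|Y_{P_T}|\leq2^{\eta^2T\log_2d}\leq X^\eta.\qedhere\]
\end{proof}

Let $K\in\cK$, let $u\mid u(M_0)$, and let $p\notin P$. The image of $I_p$ in $\Gal(K[Mu]/K)$ is trivial if $p\nmid u$. If $p\mid u$, it lies in the factor at $p$ of \eqref{eq:local}. It has index at most $2$ in that factor, because $p$ is odd and the square of any element of an inertia group of $\Omega/K$ fixes $E$.

Now let $x$ be a singular modulus whose type $(K,f)$ occurs in $\cR$. The group $\Gal(K[Mu(f)]/K[M])$ surjects onto $\Gal(K[f]/K[f/u(f)])$. Hence $|Ix|\gtrsim u(f)$ by \eqref{eq:degree}. The elements of $Z(K,f)$ have exactly $|Ix|$ different restrictions to $I$, and those of $Z(K,f)\cap Y$ are admissible. So \eqref{eq:orbit} gives $|Hx|\geq|Ix|/|\Psi|$. We have shown that
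\begin{equation}\label{eq:new}
|Ix|\gtrsim u(f)\quad\text{and}\quad[EL(x):EL]\gtrsim u(f).
\end{equation}

\subsection{Controlling the conductors}

Among the types occurring in $\cR$, fix a type $(K,f)$ for which $u=u(f)$ is largest. Our aim is to show that $u\lesssim k^{90}$, so we assume that $u>1$. Call a type $(K',f')$ occurring in $\cR$ \textbf{near} if
\[ K'=K\quad\text{and}\quad\gcd(u,f')>u^{14/15},\]
and \textbf{far} otherwise. The type $(K,f)$ is near. We shall remove the far terms from $\cR$.

Put $Z=Z(K,Mu)$, and denote images in $\Gal(EK[Mu]/E)$ by a bar. Thus $\overline H=H/H_Z$, and $\overline I$ is the direct product of the $\overline I_p$ with $p\mid u$. For $w\mid u$, let $\overline I(w)$ be the subgroup of $\overline I$ which fixes $K[Mw]$. By \eqref{eq:degree} and the description of the $\overline I_p$ above,
\begin{equation}\label{eq:Iw}
u/w\lesssim|\overline I(w)|\lesssim u/w.
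\end{equation}
The characters of $\overline I$ which are trivial on $\overline I\cap\overline H$ are the restrictions of the elements of $Z\cap Y$. These elements are admissible, so
\begin{equation}\label{eq:index}
[\overline I:\overline I\cap\overline H]\leq|\Psi|\lesssim1.
\end{equation}

\begin{claim}\label{cl:box}
There is a set $J\subset\overline I\cap\overline H$ with $u^{1/6}\lesssim|J|\lesssim u^{1/6}$ which, for every $w\mid u$, meets $\lesssim w^{1/6}$ cosets of $\overline I(w)$.
\end{claim}

\begin{proof}
Let $p^e\|u$. Consider the chain $\overline I_p=G_0\supset\ldots\supset G_e=1$, where $G_j$ consists of the elements of $\overline I_p$ which fix $K[Mp^j]$. For $j=e,\ldots,1$ in turn, let $s_j$ be the least positive integer with $s_j\cdots s_e\geq|G_{j-1}|^{1/6}$. By descending induction,
\[ s_j\leq[G_{j-1}:G_j]\quad\text{and}\quad s_j\cdots s_e\leq2|G_{j-1}|^{1/6}.\]
Choose a set $J_{p,j}$ of $s_j$ elements of $G_{j-1}$ in distinct cosets of $G_j$, and let $J_0$ be the product of all the sets $J_{p,j}$. Different choices of factors give different products, so
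\[ |\overline I|^{1/6}\leq|J_0|\leq2^{\omega(u)}|\overline I|^{1/6}.\]
The sets $J_{p,j}$ with $p^j\nmid w$ lie in $\overline I(w)$, and the product of their sizes is at least $|\overline I(w)|^{1/6}$. Hence $J_0$ meets at most $|J_0||\overline I(w)|^{-1/6}\lesssim w^{1/6}$ cosets of $\overline I(w)$, by \eqref{eq:Iw}.

By \eqref{eq:index}, some coset of $\overline I\cap\overline H$ contains $\gtrsim|J_0|$ elements of $J_0$. Translate these elements into $\overline I\cap\overline H$ to obtain $J$.
\end{proof}

Let $\Xi$ be the union of the groups $Z\cap Z(K',f')Y$ over all far types $(K',f')$. Let $W\subset\C^J$ be the span of the restrictions to $J$ of the elements of $\Xi$.

\begin{claim}\label{cl:dim}
We have that $\dim W\lesssim u^{7/45}$.
\end{claim}

\begin{proof}
Write $\chi\in\Xi$ as $\chi'\psi$, with $\psi\in Y$ and $\chi'\in Z(K',f')$ for a far type $(K',f')$. Then $\psi=\chi\chi'^{-1}$ is admissible.

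Suppose first that $K'\neq K$. Choose $\tau\in Q$, depending only on $K'$, which is trivial on $K$ but not on $K'$. Then $\psi\psi^\tau=\chi^2$. As $I$ is stable under $\tau$, the restriction $\chi^2|_I$ is determined by $K'$ and $\psi|_I$. Since $|\overline I[2]|\leq2^{\omega(u)}$, these characters $\chi$ have at most $2^{\omega(u)}|\cK||\Psi|\lesssim1$ different restrictions to $\overline I$.

Suppose next that $K'=K$, so that $w=\gcd(u,f')\leq u^{14/15}$. Let $I(w)$ be the group generated by those elements of the $I_p$, for $p\mid u/w$, which fix $K[Mw]$. It depends only on $w$, and its image is $\overline I(w)$. Every prime $p\mid u/w$ divides $f'$ and $w$ to the same power. So $I(w)$ fixes $K[Mu(f')]\supset K[f']$, by \eqref{eq:local}. Therefore $\chi=\psi$ on $I(w)$, and for each $w$ there are at most $|\Psi|$ possible restrictions of $\chi$ to $\overline I(w)$.

Consider all the characters with a given restriction to $\overline I(w)$. A linear combination of them is determined on each coset of $\overline I(w)$ by one of its values. By Claim~\ref{cl:box}, they therefore span a space of dimension $\lesssim w^{1/6}\leq u^{7/45}$ on $J$. The claim follows, since $u$ has $\lesssim1$ divisors.
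\end{proof}

\begin{claim}\label{cl:u}
We have that $u\lesssim k^{90}$.
\end{claim}

\begin{proof}
Regard $\Q^J$ as a subspace of $\Q[\overline H]$, and let
\[ V=\{\beta\in\Q^J:\chi(\beta)=0\text{ for all }\chi\in\Xi\}.\]
Since $\Xi$ is a union of groups, it is stable under Galois conjugation of character values. So $W$ is defined over $\Q$, and $V$ has codimension $\dim W$ in $\Q^J$.

Let $\alpha=\sum a_x[x]$ be the formal sum corresponding to the terms $a_xx^m$ of type $(K,f)$ in $\cR$. It has at most $2k$ terms. The group $\overline H$ acts on such formal sums, because $f\mid Mu$. Fix an $x$ occurring in $\alpha$. By \eqref{eq:new} and \eqref{eq:Iw}, its stabiliser in $\overline I$ has order $\lesssim1$, so $|Jx|\gtrsim u^{1/6}$. The $\Q$-span of the $\sigma\alpha$ with $\sigma\in J$ has a basis made up of such elements, and the supports of the basis elements must cover $Jx$. Hence the map $\beta\mapsto\beta\alpha$ on $\Q^J$ has rank at least $|Jx|/2k$. If this map vanishes on $V$, then
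\[ u^{1/6}/k\lesssim\dim W\lesssim u^{7/45},\]
and so $u\lesssim k^{90}$.

Otherwise, choose $\beta\in V$ with $\beta\alpha\neq0$. Lift each element of $J$ to $H$, so that $\beta\in\Q[H]$, and apply $\beta\pi_Z$ to $\cR$. The far terms vanish by Lemma~\ref{lem:kill}. Expand the near terms as linear combinations of $m$th powers of their conjugates, and collect terms. The part of type $(K,f)$ is $\beta\alpha\neq0$. So we obtain a relation $\cR'$ over $EL$, all of whose types are near.

We estimate the length of $\cR'$. A near conductor has the form $f'=vwr$, where $v\leq X$ has all its prime factors in $P$, $w=\gcd(u,f')$ and $wr=u(f')$. The maximality of $u$ gives $r\leq u/w<u^{1/15}$. By Lemma~\ref{lem:smooth}, there are therefore $\lesssim u^{1/15}$ near types. A singular modulus of type $(K,f')$ lies in $K[Mur]$, so its orbit under $H_Z$ has size at most $[K[Mur]:K[Mu]]\lesssim u^{1/15}$. Thus $\cR'$ has length
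\[ \lesssim k\,u^{2/15}|J|\lesssim k\,u^{3/10}.\]
By \eqref{eq:new}, every singular modulus in $\cR'$ has degree $\gtrsim u^{14/15}$ over $EL$. Proposition~\ref{prop:short}, applied to $\cR'$ over $EL$, now gives $u^{14/15}\lesssim k^3u^{9/10}$. Again $u\lesssim k^{90}$.
\end{proof}

\subsection{Bounding the discriminants}

Every conductor in $\cR$ is the product of an integer up to $X$ with all its prime factors in $P$ and an integer up to $u$. By Lemma~\ref{lem:smooth} and Claims~\ref{cl:fields} and~\ref{cl:u}, the length of $\cR$ is $\lesssim k|\cK|u\lesssim k^{91}$. The largest discriminant in $\cR$, in absolute value, is $\Delta_1$. Proposition~\ref{prop:short} over $EL$ and \eqref{eq:top} give
\[ X/d\lesssim(k^{91})^3.\]
This is \eqref{eq:goal}, and Theorem~\ref{thm:main} is proved. \qed

\section{The proofs of Theorems~\ref{thm:large} and~\ref{thm:lower}}\label{sec:large}

\subsection{Large exponents}

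We use the Skolem--Mahler--Lech theorem \cite{Lech} in the following form. Let $c_1,\ldots,c_r,\theta_1,\ldots,\theta_r\in\C^\times$, where $r\geq1$ and no quotient $\theta_i/\theta_j$ with $i\neq j$ is a root of unity. Then $\sum_jc_j\theta_j^m$ vanishes for only finitely many $m\in\Z_{>0}$.

\begin{prop}\label{prop:infinite}
For every $\epsilon>0$, there is an effective constant $c(\epsilon)$ for which the following holds. Let $x_1,\ldots,x_n$ be pairwise distinct singular moduli with $|\Delta_1|$ maximal, and let $L$ be a number field. If $x_1^m$ lies in the $L$-span of $1,x_2^m,\ldots,x_n^m$ for infinitely many $m\in\Z_{>0}$, then
\[ [L(x_1):L]\leq c(\epsilon)\,n^2|\Delta_1|^\epsilon.\]
\end{prop}

\begin{proof}
Define $X,N,F_0,G,H,U,g_0,t_i$ as in the proof of Proposition~\ref{prop:short}. We may again assume that $X$ is large and $2n\leq X^{1/2}$. After discarding some of $x_2,\ldots,x_n$, there is an infinite set $\mathcal M$ of exponents $m$ for which $1,x_2^m,\ldots,x_n^m$ are linearly independent over $L$ and their span contains $x_1^m$. In particular, no $x_i$ is zero.

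Let $\Gamma\leq F_0^\times$ be generated by the conjugates of the $x_i$, and write $\Gamma=\Gamma_{\mathrm{tors}}\times\Gamma_0$ with $\Gamma_0$ free. Shrinking $\mathcal M$, we may assume that it lies in one residue class modulo $|\Gamma_{\mathrm{tors}}|$. Let $R$ be the ring of functions on this residue class of the form
\begin{equation}\label{eq:powersum}
\delta(m)=\sum_jc_j\theta_j^m,\qquad c_j\in F_0,\quad\theta_j\in\Gamma.
\end{equation}
Each such function has a unique expression in which the $c_j$ are non-zero and the $\theta_j$ are distinct elements of $\Gamma_0$; we always use this expression. Thus $R$ is the Laurent polynomial ring $F_0[\Gamma_0]$, and a non-zero element of $R$ has only finitely many zeros in $\mathcal M$. The group $G$ acts on $R$ through its action on values, and hence on the fraction field $F$ of $R$. Let $\xi_i\in R$ be the function $m\mapsto x_i^m$.

Define a homomorphism $\lambda\colon\Gamma\to\mathbb R$ by
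\[ \lambda(\theta)=\frac1{|U|}\sum_{g\in g_0U}\log|g\theta|.\]
For non-zero $\delta$ as in \eqref{eq:powersum}, put $\|\delta\|=\exp\max_j\lambda(\theta_j)$. This is a Gauss norm on $F_0[\Gamma_0]$, so it extends to an absolute value on $F$. For $g\in G$, the $g\theta_j$ are distinct modulo torsion, and so $\log\|g\delta\|=\max_j\lambda(g\theta_j)$. We check the hypotheses of Lemma~\ref{lem:cramer} for $(F,\|\cdot\|)$, with $S=U$.

(1) Let $\delta\neq0$ lie in the subring generated by the $g\xi_i$. Its bases $\theta_j$ are algebraic integers. Hence
\[ \sum_{g\in G}\log\|g\delta\|\geq\sum_{g\in G}\lambda(g\theta_1)=\log|N_{F_0/\Q}(\theta_1)|\geq0.\]

(2) Form the determinants $\delta_0,\ldots,\delta_n\in R$ as in the proof of Lemma~\ref{lem:cramer}, choosing $\sigma_1,\ldots,\sigma_n\in H$ so that $\delta_0(m)\neq0$ for one $m\in\mathcal M$. Then $\delta_0(m)\neq0$ for all but finitely many $m\in\mathcal M$. For these $m$, the quotients $\delta_i(m)/\delta_0(m)$ are the coefficients of $x_1^m$ with respect to $1,x_2^m,\ldots,x_n^m$, so they lie in $L$. Therefore the functions
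\[ \delta_0\xi_1-\delta_1-\sum_{i\geq2}\delta_i\xi_i\qquad\text{and}\qquad\sigma(\delta_i)\delta_0-\delta_i\sigma(\delta_0)\quad(\sigma\in H)\]
have infinitely many zeros in $\mathcal M$, and so vanish identically. Hence $\delta_i/\delta_0\in F^H$, and $\xi_1$ lies in the $F^H$-span of $1,\xi_2,\ldots,\xi_n$.

(3) For $g\in U$, we have $\log\|g\xi_i\|=\lambda(x_i)$. By \eqref{eq:size}, $\lambda(x_1)\geq\pi X-1$. Let $i\geq2$. If $t_i\geq2$, or if $t_i=1$ and $g_0x_i$ is not dominant, then $gx_i$ is dominant for at most half of the $g\in g_0U$. In these cases, $\lambda(x_i)\leq\frac34\pi X+8$. In the remaining case, $t_i=1$ and $\Delta_i\neq\Delta_1$. Then $\lambda(x_i)\leq\pi|\Delta_i|^{1/2}+8$, and $X-|\Delta_i|^{1/2}\gtrsim X$ by Lemma~\ref{lem:gap}. So (3) holds for some $\gamma\gtrsim X$.

Finally, $\mu(\xi_i)\leq\hgt(x_i)\lesssim1$, since the positive part of a mean is at most the mean of the positive parts. Also $|UH|/|G|=N/h(\Delta_1)\gtrsim N/X$. Lemma~\ref{lem:cramer} gives $N\lesssim n^2$.
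\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix $n$ and $\epsilon$. If $d^\epsilon\geq n^{4+\epsilon}$, then the result holds for all $m$, by \eqref{eq:cube} with $\epsilon/2$ in place of $\epsilon$. We may thus assume that $d^\epsilon<n^{4+\epsilon}$. By \eqref{eq:cube}, there is then a finite set, depending only on $n$ and $\epsilon$, which contains the tuple $\mathbf x=(x_1,\ldots,x_r)$ of every relation under consideration. Here $r\leq n$, and we order the terms so that $|\Delta_1|$ is maximal.

Let $F_{\mathbf x}$ be the Galois closure of $\Q(\mathbf x)$ over $\Q$. For each subfield $L'\subset F_{\mathbf x}$, let $\mathcal M(\mathbf x,L')$ be the set of $m\geq1$ for which $x_1^m$ lies in the $L'$-span of $1,x_2^m,\ldots,x_r^m$. There are finitely many pairs $(\mathbf x,L')$. Choose $m_0(n,\epsilon)$ larger than every element of those sets $\mathcal M(\mathbf x,L')$ which are finite.

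Consider a relation of exponent $m\geq m_0(n,\epsilon)$ over $L$, and put $L'=L\cap F_{\mathbf x}$. The fields $L$ and $F_{\mathbf x}$ are linearly disjoint over $L'$, so $m\in\mathcal M(\mathbf x,L')$. This set is therefore infinite. Propositions~\ref{prop:class} and~\ref{prop:infinite} give
\[ X/d\lesssim[L'(x_1):L']\lesssim n^2,\]
and the theorem follows on taking $\eta$ small in terms of $\epsilon$.
\end{proof}

\begin{remark}\label{rmk:skolem}
The set $\mathcal M(\mathbf x,L')$ is defined by comparing the ranks of two matrices of $m$th powers. It is thus a Boolean combination of the zero sets of finitely many integer linear recurrence sequences, namely the norms of the minors. An algorithm for computing such zero sets, like the one recently announced in \cite{Skolem}, would make $m_0(n,\epsilon)$ computable. We do not rely on this.
\end{remark}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
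Let $K=\Q(\sqrt{-1})$. By the class number formula, $[K[2^r]:\Q]=2^r$ for all $r\geq1$. A singular modulus of type $(K,2^r)$ has $|\Delta|^{1/2}=2^{r+1}$. Choose $r\geq1$ with $2^r\leq d<2^{r+1}$, and let $L=K[2^r]$.

If $n\leq3$, take $x$ of type $(K,2^r)$. Then $x^m\in L$, which is a relation of length $1$, and $|\Delta|^{1/2}>d>n^2d/16$.

If $n\geq4$, choose $s\geq1$ with $2^{s+1}\leq n<2^{s+2}$, and let $F=K[2^{r+s}]$. Then $[F:L]=2^s$. Let $y$ be the dominant singular modulus of type $(K,2^{r+s})$. By \eqref{eq:bmz}, every conjugate $y'\neq y$ satisfies
\[ |y'/y|\leq4\exp(-2^{r+s}\pi)<2^{-s}.\]
The matrix $(\sigma\tau^{-1}(y)^m)$, indexed by $\sigma,\tau\in\Gal(F/L)$, is therefore strictly diagonally dominant, and hence invertible. So the $m$th powers of the $2^s$ conjugates of $y$ over $L$ form a basis of $F$ over $L$.

Now let $x$ have type $(K,2^{r+2s})$. It has $2^s$ conjugates over $F$, and the sum of their $m$th powers lies in $F$. Expressing this sum in our basis gives a relation over $L$ of length at most $2^{s+1}\leq n$ in which $x$ occurs. The discriminant of $x$ satisfies
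\[ |\Delta|^{1/2}=2^{r+1}4^s>n^2d/16.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} Yu.~Bilu and L.~K\"uhne, \emph{Linear equations in singular moduli}, Int. Math. Res. Not. (2020), 7617--7643.

\bibitem{BMZ} Yu.~Bilu, D.~Masser, and U.~Zannier, \emph{An effective ``theorem of Andr\'e'' for CM-points on a plane curve}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 145--152.

\bibitem{Binyamini} G.~Binyamini, \emph{Some effective estimates for Andr\'e--Oort in $Y(1)^n$}, with an appendix by E.~Kowalski, J. Reine Angew. Math. \textbf{767} (2020), 17--35.

\bibitem{Cox} D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, third edition, AMS Chelsea Publishing, 2022.

\bibitem{F24} G.~Fowler, \emph{Some uniform effective results on Andr\'e--Oort for sums of powers in $\C^n$}, arXiv:2405.06456 (2024).

\bibitem{F26} G.~Fowler, \emph{A uniform effective Andr\'e--Oort result}, arXiv:2609.18934 (2026).

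\bibitem{Granville} A.~Granville, \emph{Consequences of ``No Siegel zeros''}, arXiv:2611.40179 (2026).

\bibitem{Kuhne} L.~K\"uhne, \emph{Intersections of class fields}, Acta Arith. \textbf{198} (2021), 109--127.

\bibitem{Lech} C.~Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953), 417--421.

\bibitem{LR} F.~Luca and A.~Riffaut, \emph{Linear independence of powers of singular moduli of degree three}, Bull. Aust. Math. Soc. \textbf{99} (2019), 42--50.

\bibitem{OpenAI} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Pila} J.~Pila, \emph{O-minimality and the Andr\'e--Oort conjecture for $\C^n$}, Ann. of Math. (2) \textbf{173} (2011), 1779--1840.

\bibitem{Riffaut} A.~Riffaut, \emph{Equations with powers of singular moduli}, Int. J. Number Theory \textbf{15} (2019), 445--468.

\bibitem{Siegel} C.~L.~Siegel, \emph{\"Uber die Classenzahl quadratischer Zahlk\"orper}, Acta Arith. \textbf{1} (1935), 83--86.

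\bibitem{Skolem} \emph{Decidability of the Skolem problem for integer linear recurrence sequences}, preprint, arXiv:2612.20482 (2026).

\end{thebibliography}

\end{document}
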